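\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\par\medskip}
\newenvironment{definition}{\par\medskip{\bf Definition.} }{\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\rk}{\mathrm{rk}\,}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
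\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}_2}
\newcommand{\ep}{\varepsilon}

\title{On the symmetry gap for pairs of distributions generalising systems of ordinary differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study pairs $(\XX,\VV)$ formed by a line field and a distribution whose iterated brackets with the line field span the tangent bundle. Neither integrability nor maximal growth is assumed. For every growth vector for which the trivial model has a finite dimensional symmetry algebra, we find the exact maximal dimension of the symmetry algebra of a non-trivial pair.

We also show that every regular pair covered by Kry\'nski's theorem is encoded by a canonical Cartan connection, whether or not it comes from a system of differential equations.
\end{abstract}

\section{Introduction}
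A system of $m$ ordinary differential equations of order $k+1$ can be recovered from two distributions on the space of $k$-jets: the line field $\XX$ spanned by the total derivative and the vertical distribution $\VV$ of rank $m$ \cite{DKM}. W.~Kry\'nski \cite{K1} proposed to study such pairs on an $n$-dimensional manifold $M$ with no integrability assumptions. Put
$$
\VV^0=\XX+\VV,\qquad \VV^{r+1}=\VV^r+[\XX,\VV^r].
$$
A pair is \emph{regular} if $\rk\VV^r=(r+1)m+1$ for $r\le k$ and $\VV^k=TM$. For $k>2$, and for $k=2$, $m>1$, the main theorem of \cite{K1} provides a canonical frame on a principal bundle $B(\XX,\VV)$. It bounds the dimension of the symmetry group by $n+m^2+2$, with equality only for the system $x^{(k+1)}=0$. The frame is shown to be a Cartan connection when the pair comes from a system of equations (see also \cite{K2}).

The distance from the maximal symmetry dimension to the next possible one is called the \emph{gap}. It is known for equations of uniform order. A non-trivial scalar equation of second order has at most 3 point symmetries (A.~Tresse \cite{T}). For $m\ge2$ equations of second order the sharp bound is $m^2+5$ (B.~Kruglikov and D.~The \cite{KT}; see \cite{CaDT} for $m=2$). J.~A.~Kessy and D.~The \cite{KeT} treated equations in the range of \cite{K1}. There the gap is 1 for scalar equations of order 5 or 7, and 2 otherwise. A.~\v{C}ap, B.~Doubrov and D.~The \cite{CDT} constructed Cartan connections for all pairs with the symbol algebra of an equation, and found among them a $G_2$-invariant pair which does not come from an equation.

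Without maximal growth the models are systems of mixed order. These were studied by B.~Doubrov and I.~Zelenko \cite{DZ1,DZ2,DZ3}, who constructed canonical frames and related the symmetries of trivial systems to rational normal scrolls. To our knowledge, the gap was known neither for general regular pairs nor in mixed order. In the present paper we determine it in all cases.

\begin{definition}
Let $\lambda=(k_1,\ldots,k_m)$, where $k_1\ge\cdots\ge k_m\ge1$. A pair has \emph{type} $\lambda$ if $\rk\VV^r=1+\sum_i(\min(r,k_i)+1)$ for all $r\geq0$ and $\VV^{k_1}=TM$. The \emph{trivial} pair is the pair of the system $x_i^{(k_i+1)}=0$, with $\VV$ spanned by the fields $\partial/\partial x_i^{(k_i)}$.
\end{definition}

The condition $k_m\ge1$ is necessary, since for $k_m=0$ the trivial pair has an infinite dimensional symmetry algebra. We write $\mu(l)$ for the multiplicity of $l$ in $\lambda$, and put
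$$
k=k_1,\qquad p=\mu(k).
$$
Exponents denote repetitions, so regular pairs have type $(k^m)$. The types $(1^m)$ and $(2,1^q)$, $q\ge0$, are called \emph{special}. The symmetry algebra of the trivial pair has dimension
$$
N(\lambda)=n+2+\sum_{i,j}\max(k_i-k_j+1,0)+
\begin{cases}2m,&\lambda=(1^m),\\ 3,&\lambda=(2,1^q),\\ 0,&\text{otherwise.}\end{cases}
$$
All congruences below are modulo 4, and $\chi(\cdot)$ is 1 if the enclosed condition holds and 0 if it does not. Our main result is the following.

\begin{theorem}\label{main}
Let $(\XX,\VV)$ be a smooth pair of type $\lambda$ on a connected manifold, and let $\fs$ be the Lie algebra of vector fields preserving $\XX$ and $\VV$. If the pair is not everywhere locally trivial, then
$$
\dim\fs\le N(\lambda)-\gamma(\lambda).
$$
The bound is attained for every $\lambda$. The gap $\gamma=\gamma(\lambda)$ is as follows.
\begin{itemize}
\item[(I)] If $\lambda=(k^m)$ is not special, then $\gamma=1$ for $\lambda=(4),(6),(10),(3,3)$, and $\gamma=2$ otherwise.
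\item[(II)] We have $\gamma(1)=5$ and $\gamma(1^m)=\min(4m-2,3m+1)$ for $m\ge2$. Further, $\gamma(2,1^q)=2q-3$ for $q=2,3$, and $\gamma(2,1^q)=5$ for all other $q$.
\item[(III)] For the remaining types, $\gamma$ is the least of $p+1$ and those numbers in the table whose conditions hold. Here $l<k$ runs over the entries of $\lambda$ such that no entry lies strictly between $1$ and $l$.
\end{itemize}
$$
\begin{array}{c|l|l}
&\text{number}&\text{condition}\\ \hline
\mathrm{T1}&p+\mu(l)-1&l\equiv2k-2\\
\mathrm{T2}&2p+\mu(l)-3-\chi(l\equiv2k)&p\ge2\\
\mathrm{T3}&p&\lambda=(k^2,1^q),\ k\equiv2,\ \text{ or }\ \lambda=(k^3,1^q),\ k\equiv0\\
\mathrm{R1}&p+\mu(1)-1&k_m=1,\ k\equiv1\\
\mathrm{R2}&3p+\mu(1)-8-\chi(k\equiv3)&k_m=1,\ p\ge3,\ k\ge3\\
\mathrm{R3}&1&p=\mu(k-1)=\mu(1)=1,\ k\equiv0\\
\mathrm{R4}&1&\lambda=(4,2^q)\ \text{ or }\ \lambda=(3,3,2^q)
\end{array}
$$
\end{theorem}

Case (I) is exactly the setting of \cite{K1}. It says that a non-trivial regular pair has at most $n+m^2$ symmetries, except for four types which carry models with symmetry algebras $A_2$, $B_2$, $G_2$ and $G_2$. For $\lambda=(1^m)$ and $m\ge4$ the sharp bound is $m^2+m+2$, which is larger than the bound for equations. In case (III) with $p\ge4$ the gap is $p$ or $p+1$, so it is unbounded. We do not classify the pairs which attain the bound, and in mixed order we do not claim that it is attained by a system of equations.

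We also remove the integrability assumption from the statement on Cartan connections in \cite{K1}.

\begin{theorem}\label{cartan}
For every regular pair of non-special type, the bundle $B(\XX,\VV)$ carries a canonical Cartan connection modelled on the trivial system. Two such pairs are equivalent if and only if their connections are isomorphic.
\end{theorem}

Several of our tools are borrowed. The passage from a pair to a family of curves in Grassmannians follows \cite{DZ1}. The normal form of these curves goes back to Wilczynski and Se-ashi \cite{Se}. Prolongations of the symmetry algebras of scrolls are known from \cite{FH,DZ2}. The reduction of a symmetry bound to extremal weight vectors is the method of \cite{KT}. The new work lies in finding the small orbits of invariants for a structure group which is in general not reductive, and in deciding which of them are realised.

\section{Geometry of Pairs}
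A pair of type $(1)$ is locally a scalar equation of second order, and for it Theorem~\ref{main} is the result of Tresse. From now on $\lambda\ne(1)$.

Let $P_l$ be the space of polynomials of degree at most $l$. The solution space of the trivial system is $V=V_1\oplus\cdots\oplus V_m$, where $V_i$ is a copy of $P_{k_i}$ in a variable $z$. Put
$$
e_i(t)=(z-t)^{k_i}\in V_i,\qquad v_i^r=e_i^{(r)}(0),\qquad E(t)=\spn\{e_1(t),\ldots,e_m(t)\}.
$$
The trivial pair lives on $V\times\R$, with $\XX=\spn\{\partial_t\}$ and $\VV=E(t)$. We describe a linear map on $V_i$ by its value on $e_i(t)$, which is an arbitrary polynomial of degree at most $k_i$ in $t$. In particular $V_i^*=P_{k_i}$. Hermite interpolation gives:
\begin{itemize}
\item[(H)] For distinct $t_1,t_2,\ldots$, the vectors $e_i(t_a)$ together with some of the $e_i'(t_a)$ are independent, as long as there are at most $k_i+1$ vectors in total.
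\end{itemize}

Let $A\subseteq\mathrm{GL}(V)$ be the group preserving the closure of the curve $E$. Its Lie algebra $\fa$ consists of the maps $a$ such that $ae_i=ge_i'+\sum_jf_{ij}e_j$ for some functions $g,f_{ij}$ of $t$. Dually, the operator $g\partial_t+(f_{ij})$ preserves $\bigoplus P_{k_i}$. Comparing degrees, we get $\fa=\sll\ltimes\fe$. Here $\sll$ is spanned by
$$
Xe_i=e_i',\qquad He_i=k_ie_i-2te_i',\qquad Ye_i=k_ite_i-t^2e_i',
$$
so that $[Y,X]=H$ and $[H,X]=-2X$. The ideal $\fe$ is spanned by the maps
$$
E_{ij}(f)\colon e_i(t)\mapsto f(t)e_j(t),\qquad f\in P_{k_i-k_j},
$$
which vanish on the other summands of $V$. We identify the $\sll$-part of $a$ with $g\in P_2$. The nilpotent radical $\fn$ of $\fa$ is spanned by the $E_{ij}(f)$ with $k_i>k_j$. We shall also need
$$
Z=\tfrac12\sum_ik_iE_{ii}(1),\qquad H_0=\tfrac12H+Z,\qquad H_0v_i^r=(k_i-r)v_i^r.
$$

We write $\partial\psi(v,w)=\psi(v)w-\psi(w)v$ for the Spencer differential and $\fh^{(r)}$ for the prolongations of $\fh\subseteq\gl(V)$.

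\begin{lemma}\label{prol}
We have $\fa^{(2)}=0$, and $\fa^{(1)}=0$ unless $\lambda$ is special. The algebra $V\oplus\fa\oplus\fa^{(1)}$ has dimension $N(\lambda)$ and preserves the trivial pair. Moreover, let $\fh\subseteq\fa$ be a subalgebra with $X\in\fh$ and $\fh^{(1)}\ne0$.
\begin{itemize}
\item[(a)] If $\lambda=(1^m)$, then $\fa^{(1)}\simeq V^*$ and $\fh$ contains a $\mathrm{GL}(m)$-conjugate of $H_0+E_{11}(1)$.
\item[(b)] If $\lambda=(2,1^q)$, then $\fa^{(1)}\simeq V_1^*$ and $H_0\in\fh$. The map sending $\psi\in V^*\otimes\fa^{(1)}$ to the $\sll$-part of $\partial\psi$ is injective, and it takes $V_1^*\otimes\fa^{(1)}$ onto $\Lambda^2V_1^*\otimes\sll$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\alpha\in\fa^{(1)}$ and let $g_i(s,\cdot)$ be the $\sll$-part of $\alpha(e_i(s))$. Apply (H) to the identity $\alpha(e_i(s))e_j(t)=\alpha(e_j(t))e_i(s)$. We find that $g_i=0$ if $k_j\ge2$ for some $j\ne i$, or if $k_i\ge3$. We also find that $\alpha=0$ if all $g_i$ vanish. This settles the non-special types.

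In case (a), $V$ is the space of $2\times m$ matrices. It is classical that $\fa^{(2)}=0$ and that $\fa^{(1)}$ consists of the vector fields $v\mapsto v\alpha v$, $\alpha\in V^*$.

In case (b), write $e_1=uu^T$ and $e_i=u$ for $i>1$, where $u=(1,t)^T$. The algebra $\fa$ acts on $V/\bigoplus_{i>1}V_i$ as $\mathfrak{co}(2,1)$. By the first paragraph, $\fa^{(1)}$ embeds in $\mathfrak{co}(2,1)^{(1)}=V_1^*$. The embedding is onto, because of the fields
$$
(B,b_2,\ldots,b_m)\mapsto(B\alpha B,B\alpha b_2,\ldots,B\alpha b_m),
$$
where $B,\alpha$ are symmetric $2\times2$ matrices. Identify $V_1$, $V_1^*$ and $\sll$. Then the $\sll$-part of $\partial\psi(v,w)$ is a fixed multiple of $[\psi(v),w_1]-[\psi(w),v_1]$, where $v_1,w_1$ are the components in $V_1$. It clearly determines $\psi$ on $V_i$ for $i>1$. On $V_1$ it is given by the invertible map $\psi\mapsto(\mathrm{tr}\,\psi)\mathrm{Id}-\psi^T$. This proves the last claim of (b), and hence $\fa^{(2)}=0$.

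In both cases the formulas show that $\alpha(v)E(t)\subseteq E(t)$ for $v\in E(t)$. So the lifts of the quadratic fields to $V\times\R$ preserve $\VV$, as do the lifts of $V\oplus\fa$. Finally, $X$ acts nilpotently on $\fh^{(1)}$, so it kills some non-zero $\alpha\in\fh^{(1)}$. Up to a factor, and up to $\mathrm{GL}(m)$ in case (a), this $\alpha$ is the covector dual to $v_1^0$. Then $\alpha(v_1^0)$ is the stated element of $\fh$.
\end{proof}

Now take any pair of type $\lambda$. Locally $M=S\times I$, where $\XX$ is tangent to the interval $I$. Projecting $\VV$ to $S$, we obtain curves $t\mapsto\Lambda_x(t)$ of $m$-planes in $T_xS$. Their osculating spaces $\Lambda^{(r)}$ are the projections of $\VV^r$. The surjections $\Lambda\to\Lambda^{(r)}/\Lambda^{(r-1)}$, $\ell\mapsto\ell^{(r)}$, have increasing kernels. Choose a frame $\ell_1,\ldots,\ell_m$ adapted to these kernels, so that $\ell_i^{(k_i+1)}\in\Lambda^{(k_i)}$. Then $v_i^r\mapsto\ell_i^{(r)}(t)$ defines an isomorphism $F(t)\colon V\to T_xS$, smooth in $x$ and $t$. If we grade $V$ by $\deg v_i^r=-r$, then
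\begin{equation}\label{frame}
F(t)E(0)=\Lambda_x(t),\qquad F^{-1}F'=X+\sum_{r\ge0}\Omega_r,
\end{equation}
where $\Omega_r(t)\in\gl(V)$ has degree $r$.

Fix a point $(x,0)$ and identify $T_xS$ with $V$ by means of $F(0)$. Let $D_\eta v_i^r=\eta^{-r}v_i^r$ and $F_\eta(t)=D_\eta F(\eta t)D_\eta^{-1}$. Then
\begin{equation}\label{scaled}
F_\eta^{-1}F_\eta'=X+\sum_{r\ge0}\eta^{r+1}\Omega_r(\eta t).
\end{equation}
Hence the family of curves $D_\eta\Lambda_x(\eta t)$ extends smoothly to $\eta=0$, where it equals $E(t)$. For $\fh\subseteq\gl(V)$ put $\gr\fh=\lim_{\eta\to0}D_\eta\fh D_\eta^{-1}$. This space is spanned by the lowest degree parts of the elements of $\fh$. By semicontinuity, $\dim\fh^{(r)}\le\dim(\gr\fh)^{(r)}$. If $\fh$ is tangent to $\Lambda_x$, then $\gr\fh\subseteq\fa$.

For a vector $\phi$ in an $\fa$-module, let $\fa_\phi$ be its annihilator and put
$$
c(\phi)=\dim\fa\phi+\dim\fa^{(1)}-\dim\fa_\phi^{(1)}.
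$$
Let $\sigma$ be a tensor preserved by $\fs$. It may be zero, a section of a tensor product of $\XX$, $\VV$ and their duals, or one of the structure tensors of Section~4.

\begin{lemma}\label{bound}
A symmetry which vanishes on an open set is zero. Let $\fh\subseteq\gl(T_xS)$ consist of the maps which are tangent to $\Lambda_x$ and preserve $\sigma$ over $x$. If $\fh$ or $\gr\fh$ is contained in $\fa_\phi$, then
$$
\dim\fs\le N(\lambda)-c(\phi).
$$
\end{lemma}
\begin{proof}
The curves $\Lambda_x$ immerse $S\times I$ in the Grassmann bundle of $S$. A symmetry is therefore the natural lift of its projection $\xi$ to $S$. Identify $\VV$ with $\VV^0/\XX$. Tangency of the lift and invariance of $\sigma$ are linear first order equations for $\xi$, depending on the parameter $t$. The common kernel of their symbols at $x$ is $\fh$, and finitely many of the equations suffice to define it.

Since $\fh^{(2)}=0$, differentiating these equations twice expresses the third derivatives of $\xi$ near $x$ linearly through the lower ones. So $\xi$ is determined near $x$ by its 2-jet. The first claim follows by connectedness. If $\xi(x)=0$, then the linear part of $\xi$ lies in $\fh$. If this part vanishes too, then the quadratic part lies in $\fh^{(1)}$. Thus $\dim\fs\le\dim V+\dim\fh+\dim\fh^{(1)}$.
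\end{proof}

We estimate $c$ after complexification. Let $\ep_i$ be the weight of $V_i$ with respect to $\ft=\spn\{E_{jj}(1)\}$.

\begin{definition}
A non-zero vector in a finite dimensional rational representation of $A$ is \emph{extremal} if it is an eigenvector of $H$ and $\ft$, and is killed by $X$ and by all $E_{ij}(f)$ with $i<j$.
\end{definition}

The function $c$ is a sum of ranks of two maps depending linearly on $\phi$, so it is lower semicontinuous. By Borel's fixed point theorem, the closure of the complex orbit of any line contains an extremal line. It is therefore enough to bound $c$ on extremal vectors.

Let $\phi$ be extremal of weight $\sum w_i\ep_i\ne0$. It is killed by $\fn$ and is a highest weight vector for $\fa/\fn=\sll\oplus\bigoplus_l\gl(\mu(l))$. Hence
\begin{equation}\label{dom}
w_i\le w_j\quad\text{whenever } i<j \text{ and } k_i=k_j,
\end{equation}
\begin{equation}\label{orbit}
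\dim\fa\phi=1+\chi(Y\phi\ne0)+\#\{i<j\ |\ k_i=k_j,\ w_i\ne w_j\}.
\end{equation}
We shall often use the following consequence.
\begin{itemize}
\item[(E)] If $\dim\fa\phi\le p$, and either $p=1$ or $w_1\ne w_p$, then $\phi$ is $\sll$-invariant and $\dim\fa\phi=p$.
\end{itemize}
Note that $\gamma\le p+1$ for all non-special types.

\section{Normal Form}
In Sections 3--5 we assume that $k\ge2$. The first step is to show that a large symmetry algebra forces all the curves $\Lambda_x$ to be equivalent to $E$.

\begin{proposition}\label{normal}
If $\dim\fs>N(\lambda)-\gamma$, then $S$ carries an $\fs$-invariant $A$-structure whose frames map arcs of $E$ onto the curves $\Lambda_x$.
\end{proposition}
\begin{proof}
We normalise the frame, attach an invariant to a curve which is not equivalent to $E$, and then estimate the orbit of this invariant.

{\bf Normalisation.}
Let $L$ be the reductive group generated by $H$ and the $E_{ij}(1)$ with $k_i=k_j$. Choose an $L$-invariant complement $\fc$ to $\fa\cap\ker\ad_Y$ in $\ker\ad_Y\subseteq\gl(V)$. Then $\fc$ is graded, its $H$-weights are non-negative, and
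$$
\gl(V)=\fc\oplus(\fa+[X,\gl(V)]).
$$
Replacing $F$ by $F\exp b(t)$, with $b$ of degree $r+1$, adds $[X,b]$ to $\Omega_r$ and does not change the lower terms in \eqref{frame}. By induction we arrange that $\Omega_r=\Omega_r^\fa+\Omega_r^\fc$, with values in $\fa\oplus\fc$. If all $\Omega^\fc_r$ vanish identically, then $F(t)\in F(0)A$, and the frames $F(0)A$ form the required structure. It is invariant because it is determined by the curves.

{\bf The invariant.}
Otherwise, fix $x$ for which some $\Omega_r^\fc$ is not identically zero, and let $d-1$ be the least such $r$. Move the origin of $t$ so that $\omega=\Omega^\fc_{d-1}(0)\ne0$. Let $\tilde F_\eta(t)\in A$ solve \eqref{scaled} with the $\fc$-terms omitted. Then
$$
F_\eta\tilde F_\eta^{-1}=\mathrm{Id}+\eta^d\Phi(t)+O(\eta^{d+1}),\qquad \Phi(t)=\int_0^t\exp(u\,\ad_X)\,\omega\,du.
$$

Any polynomial $\Psi(t)\in\gl(V)$ defines a section $\bar\Psi$ of the normal bundle of $E$, whose fibre is $\mathrm{Hom}(E(t),V/E(t))/\R X$. An element $a\in\fa$ with $\sll$-part $g$ acts on these sections by $\Psi\mapsto[a,\Psi]-g\Psi'$. Let $\WW$ be the module of all such sections modulo those with constant $\Psi$, and let $\phi\in\WW$ be the class of $\bar\Phi$.

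We have $X\bar\Phi=-\bar\omega$, so $X\phi=0$. Also $\phi\ne0$. Indeed, $\bar\Phi=\bar b$ with $b$ constant would give $\omega+[X,b]\in\fa$. The map $\omega\mapsto\phi$ raises $H$-weights by 2 and commutes with the other generators of $L$.

The curve $D_\eta\Lambda_x$ is the graph over $E$ of $\eta^d\bar\Phi+O(\eta^{d+1})$. Let $a$ be tangent to $\Lambda_x$, with lowest degree part $a_0$. A suitable multiple of $D_\eta aD_\eta^{-1}$ has the form $a_0+\eta a_1+\cdots$ and is tangent to this graph. The coefficient of $\eta^d$ in the tangency condition reads $a_0\bar\Phi+\bar a_d=0$. Thus $\gr\fh\subseteq\fa_\phi$. By Lemma~\ref{bound}, we reach a contradiction once we show that $c(\phi)\ge\gamma$.

{\bf The estimate.}
By Borel's theorem for $L$, we may assume that $\omega$ is a highest weight vector of $L$. The $H$-weight of $\phi$ is at least 2, and $XY\phi=-H\phi$. So $\phi$ and $Y\phi$ are independent elements of $\fa\phi$. This suffices in case (I), and in case (III) with $p=1$. For $\lambda=(2,1^q)$ the $Z$-weight of $\phi$ is at least $-\frac12$. Hence $H_0\phi\ne0$, and $c(\phi)\ge5$ by Lemma~\ref{prol}.

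There remains case (III) with $p\ge2$, where we show that $\dim\fa\phi\ge p+1$. If $\omega$ is not $\gl(p)$-invariant, then the $L$-orbit of $\phi$ has dimension at least $p$, and $Y\phi$ gives one more direction. So let $\omega$ be $\gl(p)$-invariant. It is enough to find $j>p$ and $f$ with $E_{1j}(f)\phi\ne0$. For then $\phi$ and the $E_{ij}(f)\phi$, $i\le p$, are non-zero and have distinct weights.

Suppose first that $\omega$ has weight $\ep_h-\ep_j$, with $h\ne j$ and $h,j>p$. By homogeneity,
$$
\Phi(t)e_j(t)=\sum_{r=0}^{k_h}b_r\,t^{r+d}\,v_h^r/r!\,.
$$
Such a section is zero in $\WW$ exactly when it differs from a multiple of $t^de_h(t)$ by a polynomial of degree at most $k_j$. This means that $b_r$ is constant for $r>k_j-d$. Applying $-E_{1j}(t^{k-k_j})$ keeps the $b_r$ and replaces $k_j$ and $d$ by $k$ and $d+k-k_j$. The condition does not change, so the result is non-zero.

Suppose now that $\omega$ has weight zero. Then $\Phi(t)e_i(t)=\sum_rb_{i,r}t^{r+d}v_i^r/r!$, with $b_{1,r}=\cdots=b_{p,r}$. Put $\Delta_{i,r}=b_{i,r+1}-b_{i,r}$ for $0\le r<k_i$. This time we may also subtract a multiple of $t^{d+1}X$. So $\phi=0$ if all the $\Delta_{i,r}$ with $r>k_i-d$ are equal. The section $E_{1j}(t^a)\bar\Phi$ has coefficients $b_{1,r+a}-b_{j,r}$. If all these sections with $j>p$ were zero in $\WW$, we would have
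$$
\Delta_{1,r+a}=\Delta_{j,r}\qquad\text{for }\ 0\le r<k_j,\quad 0\le a\le k-k_j,\quad r+a>k-d.
$$
Any two consecutive numbers in $\{0,\ldots,k-1\}$ can be written as $r+a$ with the same $r$. Hence the $\Delta_{1,r}$ with $r>k-d$ would be equal. Taking $a=k-k_j$, we would get the same value for the $\Delta_{j,r}$ with $r>k_j-d$. This contradicts $\phi\ne0$.
\end{proof}

\section{Torsion}
Let $\HH^r$ be the cohomology of the Spencer complex at $\Lambda^2V^*\otimes\fa^{(r-1)}$, where $\fa^{(-1)}=V$. We use the following results of V.~Guillemin \cite{G}. An $A$-structure has structure tensors with values in $\HH^0,\HH^1,\ldots$, each defined when the previous ones vanish identically. A structure of finite type is locally flat if all of them vanish. For non-special types only two tensors occur: the intrinsic torsion, and the curvature of the unique torsion-free connection.

For $\tau\in\Lambda^2V^*\otimes V$ let $\tau_{ij}^h(s,t)$ be the $V_h$-component of $\tau(e_i(s),e_j(t))$. We consider its class in
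$$
Q_h=V_h[s,t]\big/\big(\R[s,t]\,e_h(s)+\R[s,t]\,e_h(t)\big).
$$

\begin{lemma}\label{crit}
The class of $\tau$ in $\HH^0$ is zero if and only if there are polynomials $g_i(s,t)$ of bidegree at most $(k_i,2)$ such that, for all $i,j,h$,
$$
\tau_{ij}^h=\delta_j^h\,g_i(s,t)e_h'(t)-\delta_i^h\,g_j(t,s)e_h'(s)\quad\text{in }Q_h.
$$
\end{lemma}
\begin{proof}
If $\tau=\partial\psi$, take for $g_i$ the $\sll$-part of $\psi(e_i(s))$. For the converse we may assume that all $g_i$ vanish. By skew-symmetry and (H),
$$
\tau_{ij}^h=\beta_{ij}^h(s,t)e_h(t)-\beta_{ji}^h(t,s)e_h(s)
$$
for some polynomials $\beta_{ij}^h$. Putting $z=s$, we see that $\beta_{ij}^h$ has bidegree at most $(k_i,k_j-k_h)$. Hence $\tau=\partial\psi$, where $\psi(e_i(s))=\sum_{j,h}E_{jh}(\beta_{ij}^h(s,\cdot))$.
\end{proof}

By the Clebsch--Gordan rule, an $\sll$-invariant component $\tau_{ij}^h$ is a multiple of
\begin{equation}\label{cg}
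(s-t)^a(z-s)^b(z-t)^{b'},\qquad a+b=k_i,\quad a+b'=k_j,\quad b+b'=k_h.
\end{equation}
If $bb'=0$, its class in $Q_h$ is zero. If $bb'\ne0$, the class is not killed by any non-zero polynomial in $s,t$.

\begin{proposition}\label{torsion}
If $\lambda$ is not special and $\dim\fs>N(\lambda)-\gamma$, then the intrinsic torsion of the $A$-structure vanishes.
\end{proposition}
\begin{proof}
Suppose that the torsion $\phi_x$ at $x$ is not zero. Let $\phi\in\HH^0$ span an extremal line in the closure of its projective orbit. Then
\begin{equation}\label{chain}
1\le c(\phi)\le c(\phi_x)\le N(\lambda)-\dim\fs<\gamma\le p+1.
\end{equation}
In case (I) this gives $c(\phi)=1$. So all $w_i$ are equal, and since their sum is $-1$, we get $m=1$. In all cases, represent $\phi$ by a highest weight vector $\tau$ of $\sll\oplus\bigoplus\gl(\mu(l))$. Its weight is either $\ep_h-\ep_i-\ep_j$, with $i\le j$ and $h\ne i,j$, or $-\ep_j$. We apply Lemma~\ref{crit} to the tensors $E_{ab}(f)\tau$, $a<b$, whose classes are zero.

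{\bf Weight $\ep_h-\ep_i-\ep_j$.}
Here we are in case (III), and $\rho=\tau_{ij}^h$ is non-zero in $Q_h$.

First, $h\ne1$. For $p\ge2$ this follows from \eqref{dom}. For $p=1$ we have $k\ge3$. If $h=1$, then $E_{1i}(1)$ and $E_{1j}(1)$ show that the class of $\rho$ is a polynomial multiple both of $e_1'(s)$ and of $e_1'(t)$. By (H) it is zero.

Next, $i=1$. Otherwise $(E_{1i}(1)\tau)_{1j}^h=-\rho$ would vanish in $Q_h$.

If $j>1$, then $E_{1j}(f)$ gives
\begin{equation}\label{sym}
f(t)\rho(s,t)=f(s)\rho(t,s)\quad\text{in }Q_h.
\end{equation}
For $j>p$ we may take $f=1$ and $f=t$, so $(s-t)\rho=0$ in $Q_h$. By (E), $\rho$ is $\sll$-invariant, and this contradicts the remark after \eqref{cg}. Hence $j\le p$. By \eqref{dom}, $j\le2$ and $h$ is the last index with the given value $l=k_h$. The class of $\rho$ is skew in $s,t$ for $j=1$, and symmetric for $j=2$.

Suppose that $k_{h'}\ge2$ for some $h'>h$. Then
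$$
E_{hh'}(f)\rho=\alpha_fe_{h'}(s)+\beta_fe_{h'}(t)
$$
with polynomials $\alpha_f,\beta_f$. The transpose of $E_{hh'}(f)$ is multiplication by $f$. So $\rho(s,t)$, viewed as a functional on polynomials in a variable $y$, kills $f(y)(y-s)(y-t)P_{k_{h'}-2}$ for all $f$. These spaces span $(y-s)(y-t)P_{l-2}$. Hence $\rho=\alpha e_h(s)+\beta e_h(t)$ with rational $\alpha,\beta$. Taking $f=1$, we see that $\alpha,\beta$ are polynomials, a contradiction. Thus no entry of $\lambda$ lies strictly between 1 and $l$.

If $\rho$ is $\sll$-invariant, then up to a factor
\begin{equation}\label{rho}
\rho=(s-t)^{k-l/2}(z-s)^{l/2}(z-t)^{l/2}.
\end{equation}
This requires $l\equiv2k-2$ for $j=1$, and $l\equiv2k$ for $j=2$. We now use \eqref{orbit} and (E). If $l<k$, then $c(\phi)$ equals T1 for $j=1$ and is at least T2 for $j=2$. If $l=k$, then $\lambda=(k^p,1^q)$, the tensor is $\sll$-invariant, and $p=c(\phi)$. Since $c(\phi)=2p-2$ for $j=1$ and $c(\phi)=3p-6$ for $j=2$, we are in row T3. In every case $c(\phi)\ge\gamma$, contrary to \eqref{chain}.

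{\bf Weight $-\ep_j$ with $j>p\ge2$.}
The tensor $\tau$ is determined by the components $\rho_i=\tau_{ji}^i$. It is $\gl(p)$-invariant, so $\rho_1=\rho_2$ as polynomials. Applying $E_{1j}(f)$, we get polynomials $g_f$ of bidegree at most $(k,2)$ such that
\begin{equation}\label{trace}
f(s)\rho_i(s,t)+\delta_{ij}E_{1j}(f)\rho_1(t,s)=g_f(s,t)e_i'(t)\quad\text{in }Q_i,\qquad i\ne1.
\end{equation}
For $i=2$, property (H) gives $g_f=f(s)g_1$, where $g_1$ corresponds to $f=1$. Hence $g_1$ has degree at most $k_j$ in $s$, and it defines a map $\psi\colon V_j\to\sll$. Replace $\tau$ by $\tau-\partial\psi$. Then the classes of $\rho_1$ and $\rho_2$ vanish, and so all $g_f$ vanish. By \eqref{trace} the classes of all $\rho_i$ vanish, and $\phi=0$.

{\bf Weight $-\ep_j$ with $j=1$ or $p=1$.}
By \eqref{dom} this is the last case. By (E), $\phi$ is $\sll$-invariant and $c(\phi)=p$. In particular $k_j$ is even. Now \eqref{chain} gives $c(\phi)=c(\phi_x)=N(\lambda)-\dim\fs$. Boundary orbits have smaller dimension, so $\phi_x$ is conjugate to $\phi$ over $\mathbb C$. By the proof of Lemma~\ref{bound}, the complexified algebra $\fs$ has isotropy subalgebra $\fa_\phi$, and $\fs/\fa_\phi=V$. For any linear section $\iota\colon V\to\fs$, the torsion is, up to sign, the class of the tensor $[\iota v,\iota w]\bmod\fa_\phi$.

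Decompose $\fs$ into generalised weight spaces of $\ft'=\ker\ep_j\subseteq\ft$. The zero weight space is a subalgebra $\fl$, isomorphic to $\sll\oplus\ft'\oplus V_j$ as an $\sll$-module. The other weight spaces are $\fl$-modules. For $h\ne j$ let $M_h$ be the space of weight $\ep_h$. As an $\sll$-module, it is $V_h$ for $h<j$ and $V_h\oplus E_{jh}(P_{k_j-k_h})$ for $h>j$. For weight reasons, $[M_h,M_i]=0$. Let $\fr$ be the radical of $\fl$.

We claim that $\fr$ does not project onto $V_j$. Suppose that it does, and choose an $\sll$-submodule $\iota V_j\subseteq\fr$. Since $\fr\cap\fa_\phi\subseteq\ft'$ and $\fr$ is solvable, we have $[\iota V_j,\iota V_j]\subseteq\ft'$. Moreover, $\iota V_j$ lies in $[\fl,\fr]$, which kills every irreducible $\fl$-module. For $h<j$ put $\iota V_h=M_h$. For $h>j$ put $\iota V_h=[[\fl,\fr],M_h]$. The latter is a proper submodule which projects onto $E_{jh}(1)V_j=V_h$, so it is irreducible. Thus $[\iota V_j,\iota V_h]=0$ for all $h\ne j$, and $\phi=0$. This proves the claim.

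It follows that $\fr\subseteq\ft'$. It also follows that $j=1$. Indeed, for $j>1$ the irreducible module $M_1$ has larger dimension than the opposite weight space $E_{1j}(P_{k-k_j})$. In a semisimple algebra opposite weight spaces have equal dimensions, so $M_1$ lies in the radical of $\fs$. Then $[E_{1j}(1),M_1]$ lies in $\fr$ and projects onto $V_j$, which we have excluded.

In $\fl/\fr$ the image of $\ft'$ is the centraliser of $\sll$, so the Killing form is non-degenerate on it. It consists of commuting nilpotent elements, so it is zero. Hence $\fl$ has a Levi factor $\fl'\simeq\sll\oplus V_1$. The centraliser of $H$ in $\fl'$ has dimension 2. Thus $\fl'$ is $A_1\times A_1$, $A_2$, $B_2$ or $G_2$, with $k=2,4,6,10$ respectively, and $\sll$ is its principal subalgebra. If $m=1$, then $\gamma=1$, contrary to \eqref{chain}.

So we are in case (III). For $h>p$, the $\fl'$-module $M_h$ has dimension $k+2$ and no trivial $\sll$-summand. It contains the $\sll$-submodule $E_{1h}(P_{k-k_h})$, which is not an $\fl'$-submodule. For $G_2$ there is no such module of dimension 12. For $B_2$ it would be twice the 4-dimensional module, but there every $\sll$-submodule is an $\fl'$-submodule. The 6-dimensional irreducible modules of $A_2$ restrict to $P_4\oplus P_0$. So only two possibilities remain:
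\begin{itemize}
\item $k=4$, $k_h=2$, and $M_h$ is the sum of the two different 3-dimensional modules;
\item $k=2$, $k_h=1$, and $M_h$ is the sum of the two different 2-dimensional modules.
\end{itemize}
In both cases the centre of the simply connected group of $\fl'$ acts on $M_h$ by two different characters.

If $p\ge2$, then the weight spaces $M_2$ and $E_{2m}(P_{k-k_m})$ are irreducible $\fl'$-modules, and the bracket maps their tensor product onto $M_m$. This allows only one character. So $p=1$. Since $\lambda$ is not special, $\lambda=(4,2^q)$ and $\gamma=1$, again contrary to \eqref{chain}.
\end{proof}

\section{Curvature}
For $\fh\subseteq\fa$ let $K(\fh)$ be the space of all $R\in\Lambda^2V^*\otimes\fh$ which satisfy the first Bianchi identity. For non-special types $\HH^1=K(\fa)$.

\begin{lemma}\label{ke}
If $k_m\ge2$, then $K(\fe)=0$. If $k_m=1$, the extremal vectors of $K(\fe)$ correspond to the lowest weight vectors of the $\sll$-modules in the following table.
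$$
\begin{array}{l|l|l|l}
\text{weight}&\text{condition}&\text{module}&\text{has an invariant iff}\\ \hline
\ep_m-3\ep_1&&S^3P_{k-1}&k\equiv1\\
\ep_m-2\ep_1-\ep_2&p\ge2&S^{(2,1)}P_{k-1}&\text{never}\\
\ep_m-\ep_1-\ep_2-\ep_3&p\ge3&\Lambda^3P_{k-1}&k\equiv3\\
\ep_m-2\ep_1-\ep_2&p=1,\ k_2=k-1&\Lambda^3P_{k-2}&k\equiv0
\end{array}
$$
\end{lemma}
\begin{proof}
Write $R(e_i(s),e_j(t))e_h(u)=\sum_aR_{ijh}^a(s,t,u)e_a(u)$. The Bianchi identity gives a relation between $e_a(s),e_a(t),e_a(u)$. For $k_a\ge2$ it forces $R^a_{ijh}=0$. For $k_a=1$ the relation must be a polynomial multiple of
\begin{equation}\label{linear}
(s-t)e_a(u)+(t-u)e_a(s)+(u-s)e_a(t)=0.
\end{equation}
So $R_{ijh}^a=(s-t)C_{ijh}^a$, where $C^a$ is symmetric under simultaneous permutations of indices and variables. Hence
$$
K(\fe)=S^3\Big(\bigoplus_iP_{k_i-1}\Big)\otimes\R^{\mu(1)},
$$
and $\fn$ acts trivially on the second factor.

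Let $C$ be an $\fn$-invariant weight vector in the first factor, and suppose that $C_{ijh}\ne0$ with $h>p$. For $b\le p$, the $(i,j,b)$-component of the equation $E_{bh}(f)C=0$ is
$$
f(u)C_{ijh}+\delta_{ib}f(s)C_{hjb}+\delta_{jb}f(t)C_{ihb}=0.
$$
The values of $f$ at $k-k_h+1$ points are arbitrary. So $k_h=k-1$, and $i=j=b$ for every $b\le p$, which gives $p=1$. By \eqref{linear}, the equation then says that $C_{11h}=(s-t)\Sigma$, with $\Sigma$ alternating of degree at most $k-2$ in each variable. This is the last row of the table.

The other $\fn$-invariants form $S^3(P_{k-1}\otimes\R^{p*})$, whose decomposition under $\gl(p)$ gives the first three rows. Finally, $P_r^{\otimes3}$ has an invariant only for even $r$. It is then unique up to a factor and equals $((s-t)(t-u)(u-s))^{r/2}$.
\end{proof}

We need one more observation. The arguments used for $i=1$ and for \eqref{sym} apply also to 2-forms, where there is no quotient to take. They give:
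\begin{itemize}
\item[(F)] A weight vector in $\Lambda^2V^*$ killed by all $E_{ab}(f)$, $a<b$, has weight $-\ep_1-\ep_j$ with $j\le\min(2,p)$. For $j=2$ its value on $(e_1(s),e_2(t))$ is symmetric in $s,t$.
\end{itemize}

\begin{proposition}\label{curv}
If $\lambda$ is not special, then $c(R)\ge\gamma$ for all non-zero $R\in K(\fa)$.
\end{proposition}
\begin{proof}
Suppose that $R$ is extremal and $c(R)<\gamma$, so that $c(R)\le p$. If $R\in K(\fe)$, we use \eqref{orbit} and (E). The second row of Lemma~\ref{ke} is then impossible. The other rows give at least R1, R2 and R3 respectively, which is a contradiction.

So the $\sll$-part of $R$ is not zero. By (F), $R$ has weight $-\ep_1-\ep_j$ with $j\le\min(2,p)$. Let $g(s,t,u)$ be the $\sll$-part of $R(e_1(s),e_j(t))$. The $V_h$-component of the Bianchi identity for $e_1(s),e_j(t),e_h(u)$ is a linear relation in which $e_h'(u)$ has the coefficient $g$. By (H),
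$$
k_h\le2\ \text{ for }h\ne1,j,\qquad k\le4\ \text{ if }j=1,\qquad k\le3\ \text{ if }j=2.
$$
Moreover, the $k_h$ with $h\ne1,j$ are all equal. Otherwise $R(e_1(s),e_j(t))\in\sll\oplus\ft$ would commute with some $E_{hh'}(P_1)$, and $g$ would vanish.

If $k=2$, it follows that $\lambda=(2^m)$ or $\lambda=(2,2,1^q)$. So $\gamma\le2$ and $c(R)=1$. Then $p=j=2$, and $g$ is an equivariant map $S^2P_2\to P_2$. There is no such map except zero.

Hence $k\ge3$ and $p=j$. If $p=1$, then $R$ is $\sll$-invariant by (E). Since $\Lambda^2P_3$ does not contain $P_2$, we get $k=4$. If $p=2$, then $k=3$. The relation between $e_1(s),e_1'(s),e_1(u),e_1'(u),e_1(t)$ is unique up to a factor, and its coefficients are those of the partial fraction expansion of $1/((y-s)^2(y-u)^2(y-t))$. After clearing denominators they are coprime polynomials, and the one at $e_1'(u)$ is $(s-t)^2(u-s)(u-t)$. By degrees, $g$ is a constant multiple of this polynomial. So $R$ is again $\sll$-invariant.

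Since $\gamma>1$, only $\lambda=(4,1^q)$ and $\lambda=(3,3,1^q)$ with $q\ge1$ remain. The tensor $R$ is killed by $[\fa,\fa]$. It also takes values in $[\fa,\fa]$, because $V'=\bigoplus_{i\le p}V_i$ has no skew form invariant under $\sll\oplus\mathfrak{sl}(p)$. So the bracket $[v,w]=-R(v,w)$ makes $[\fa,\fa]\oplus V$ a Lie algebra.

Its subalgebra $\sll\oplus\mathfrak{sl}(p)\oplus V'$ is simple, since every non-zero ideal contains $V'$ and $\sll$. By dimension it is $A_2$ or $G_2$. It acts on $V_m\oplus\bigoplus_{i\le p}E_{im}(P_{k-1})$, which is $P_1\oplus P_3$ or $P_1\oplus2P_2$ as an $\sll$-module. But the principal $\sll$ in $A_2$ has only even weights in any module, and an 8-dimensional $G_2$-module has a trivial summand. This is a contradiction.
\end{proof}

\begin{proposition}\label{special}
If $\lambda=(2,1^q)$, then $c(\phi)\ge\gamma$ for all non-zero $\phi$ in $\HH^0$, $\HH^1$ or $\HH^2$.
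\end{proposition}
\begin{proof}
Let $\phi$ be extremal. All $Z$-weights in these spaces are non-positive. If $\phi$ is not $\sll$-invariant, its $H$-weight is negative. Then $H_0\phi\ne0$, and $c(\phi)\ge2+3$ by \eqref{orbit} and Lemma~\ref{prol}. So assume that $\phi$ has an $\sll$-invariant representative.

In $\HH^0$, the components with $h>1$ vanish in $Q_h$ by \eqref{cg}. The component $\tau_{11}^1$ is removed by the differential of an equivariant map $V_1\to\sll$. The components $\tau^1_{1j}$, $j>1$, vanish by parity. There remain the multiplications $V_i\otimes V_j\to V_1$ with $1<i<j$. Hence $q\ge2$, the weight is $\ep_1-\ep_2-\ep_3$, and $c(\phi)\ge2q-3\geq\gamma$.

In $\HH^1$, consider the $\sll$-part of the representative. For $i,j>1$ it vanishes on $V_i\times V_j$ by the Bianchi identity with third argument in $V_1$. It vanishes on $V_1\times V_j$ by parity. On $V_1\times V_1$ it can be removed by Lemma~\ref{prol}(b). The same lemma shows that $K(\fe)$ embeds in $\HH^1$. So $\phi$ is an $\sll$-invariant extremal vector of $K(\fe)$, and Lemma~\ref{ke} gives none for $k=2$.

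In $\HH^2\subseteq\Lambda^2V^*\otimes V_1^*$, property (F) shows that $\phi$ is a multiple of the volume form of $V_1$. For $\alpha\in\fa^{(1)}$, the trace of $\alpha(v)$ on $V/\bigoplus_{i>1}V_i$ is a fixed non-zero multiple of $\langle\alpha,v\rangle$. So the equation $\partial\phi=0$ forces the alternation of $\phi$ to vanish, and $\phi=0$.
\end{proof}

\section{Symmetry Gap}
We can now prove Theorem~\ref{main}. The first two parts of the proof give the bound, and the other three give models which attain it.

We shall use the following remark. Let $\sigma$ be an invariant section of a tensor product of $\XX$, $\VV$ and their duals. After the rescaling \eqref{scaled}, its coefficients are $\sigma(x,\eta t)$, up to a power of $\eta$. Hence $\gr\fh$ kills the \emph{constant} section $\phi$ along $E$, whose coefficients in the frame $e_i(t),\partial_t$ are $\sigma(x,0)$. Clearly $X\phi=0$. We write $e^i$ for the frame dual to $e_i(t)$.

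{\bf The bound for $k\ge2$.}
Suppose that $\dim\fs>N(\lambda)-\gamma$, and work near an arbitrary point of $M$. Proposition~\ref{normal} gives an $A$-structure on $S$. It is locally flat by Lemma~\ref{bound} and Propositions~\ref{torsion}, \ref{curv} and \ref{special}. So $\XX$ and $\VV^0$ are those of the trivial pair, and $\fs\subseteq V\oplus\fa\oplus\fa^{(1)}$ preserves the trivial pair. The distribution $\VV$ is then the graph of an $\fs$-invariant tensor $\sigma\colon E(t)\to\XX$.

If $\sigma$ is not zero, we obtain a constant section $\phi=\sum c_ie^i\otimes\partial_t$ with some $c_i\ne0$. The space $\fa\phi$ contains
$$
E_{ji}(1)\phi=-c_ie^j\otimes\partial_t\quad(j\le p),\qquad Y\phi=-t\sum_h(k_h+2)c_he^h\otimes\partial_t.
$$
So $\dim\fa\phi\ge p+1$. Since $H_0\phi\ne0$, we also get $c(\phi)\ge5$ for $\lambda=(2,1^q)$. In all cases $c(\phi)\geq\gamma$, which contradicts Lemma~\ref{bound}. Hence $\sigma=0$ and the pair is locally trivial.

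{\bf The bound for $\lambda=(1^m)$.}
The Lie bracket defines a tensor $\Lambda^2\VV\to TM/\VV^0\simeq\VV\otimes\XX$. If this tensor vanishes identically, the bracket defines a second tensor $\Lambda^2\VV\to\XX$. Suppose that one of them is non-zero at some point, and let $\phi$ be the corresponding constant section.

The element $H_0+E_{11}(1)$ has eigenvalues 1 and 2 on the $e_i$, and $-1$ on $\partial_t$. So all its eigenvalues on constant tensors of these two kinds are negative. By Lemma~\ref{prol}(a), $\fa_\phi^{(1)}=0$. The $\mathrm{GL}(m)$-orbit of $\phi$ has dimension at least $m$ for the first tensor, as in \eqref{orbit}, and at least $2m-3$ for the second. The section $Y\phi$ gives one more direction. Thus $c(\phi)\ge3m+1$ or $c(\phi)\ge4m-2$ respectively.

If both tensors vanish, then $\VV$ is integrable and the pair is locally a system of second order equations. If the system is not trivial, then $\dim\fs\le m^2+5=N(\lambda)-(4m-2)$ by \cite{KT}.

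{\bf Elementary models.}
It remains to realise each number $c$ which enters the definition of $\gamma$ by a non-trivial pair with at least $N(\lambda)-c$ symmetries. The value 2 in case (I) is given by the system $x^{(k+1)}=x$ \cite{KeT}. The value $4m-2$ is given by the system $x_i''=\delta_{im}(x_1')^3$ \cite{KT}.

On $V\times\R$ take $\XX=\spn\{\partial_t\}$ and
$$
\VV=\spn\{e_1(t)+\partial_t,\ e_2(t),\ldots,e_m(t)\}.
$$
This pair is not trivial: for $m\ge2$ the distribution $\VV$ is not integrable, and for $m=1$ we have $[\VV,\VV^1]\not\subseteq\VV^1$. It is preserved by $V\oplus\fa_\phi$, where $\phi=e^1\otimes\partial_t$ and $\dim\fa\phi=p+1$. This gives $p+1$ in case (III), and the values $3m+1$ and 5 in case (II).

For $\lambda=(2,1^q)$ with $q=2,3$ we use presymplectic Grassmannians (compare \cite{HL}). Fix a 2-form of rank 6 on $\R^{4+q}$. Let $M$ consist of the flags $\ell\subset\Pi$, where $\ell$ is a line and $\Pi$ is an isotropic plane meeting the kernel trivially. Let $\XX$ and $\VV$ be tangent to the fibres on which $\Pi$ and $\ell$, respectively, are constant. The tangent space to the manifold of planes is isomorphic to $S^2\Pi^*\oplus(\Pi^*)^q$. The distribution $\VV$ projects to $S^2\ell^\perp\oplus(\ell^\perp)^q$, where $\ell^\perp\subset\Pi^*$ is the annihilator. So the type is $\lambda$. The stabiliser of the form has dimension 21 or 28, while $N(\lambda)$ is 22 or 31. The pair is not trivial, since $\mathfrak{sp}(6)$ is larger than the Levi factor $\mathfrak{sp}(4)\oplus\mathfrak{sl}(q)$ of the trivial model.

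{\bf Models with torsion.}
For the rows T1--T3, let $h$ be the last index with $k_h=l$, where $l=k$ in row T3. Put $j=1$ in row T1, $j=2$ in row T2, and $j=p-1$ in row T3. Define a skew tensor $\tau$ by the single component $\tau_{1j}^h=\rho$. We take $\rho$ from \eqref{rho}, except in row T2 with $l\not\equiv2k$. There we take $\rho=1$ if $l=1$, and $\rho=(s-t)^2$ if $l\ge2$.

In all cases $\rho\ne0$ in $Q_h$, and $\tau$ is a highest weight vector of $\sll\oplus\bigoplus_r\gl(\mu(r))$. The dimension of its orbit under this algebra is the number in the table. Consider the nilpotent group $V$ with the product $x+y+\frac12\tau(x,y)$. Its left invariant fields are $\tilde w=w+\frac12\tau(x,w)$. On $V\times\R$ put
$$
\XX=\spn\{\partial_t\},\qquad\VV=\{\tilde w\ |\ w\in E(t)\}.
$$
This pair has type $\lambda$ and non-zero intrinsic torsion. It is preserved by left translations and by all elements of $\fa$ which kill $\tau$.

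It remains to extend every element of $\fn$ to a symmetry. The only generators which may fail to kill $\tau$ are $a=E_{hi}(f)$ with $k_i=1<l$. In this case $s-t$ divides $\rho$, and $(s-t)Q_i=0$. By the proof of Lemma~\ref{crit}, $a\tau=\partial\psi$ with $\psi\in V^*\otimes\fe$. Here $\psi(v)w$ lies in $V_i$ and depends only on the components of $v,w$ in $V_1+V_j$. The field $\xi(x)=ax+\frac12\psi(x)x$ satisfies
$$
[\tilde w,\xi]=aw+\psi(x)w\in\R e_i(t)\qquad\text{for }w\in E(t).
$$
So $\xi$ is the required symmetry.

{\bf Models with an invariant connection.}
Let $\fh\subseteq\fa$, and suppose that $\fh\oplus V$ is a Lie algebra in which $\fh$ acts on $V$ in the given way. The corresponding local homogeneous space has an invariant $A$-structure and an invariant connection. Let $M$ be the associated bundle of curves $E$. Let $\XX$ be vertical, and let $\VV$ be the horizontal lift of the tautological $m$-plane. We obtain a pair of type $\lambda$ preserved by $\fh\oplus V$. For non-special $\lambda$ it is not trivial if $0\ne[V,V]\subseteq\fh$, because the connection is then torsion-free and curved.

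For the rows R1--R3, take a real extremal $R$ from Lemma~\ref{ke}, $\sll$-invariant whenever possible. Its values lie in $\fn\subseteq\fa_R$. So $[v,w]=-R(v,w)$ defines a Lie algebra $\fa_R\oplus V$. By \eqref{orbit} it has the required dimension.

For row R4, and for $\lambda=(4)$ and $(3,3)$, which correspond to $q=0$, take
$$
(\mathfrak{sl}(3)\oplus\gl(q))\ltimes\big((\R^3\oplus\R^{3*})\otimes\R^q\big),\qquad(\mathfrak g_2\oplus\gl(q))\ltimes(\R^7\otimes\R^q),
$$
where $\mathfrak g_2$ is split. These algebras have dimension $N(\lambda)-1$. They are $\mathbb Z_2$-graded by the decompositions
$$
\begin{array}{ll}
\mathfrak{sl}(3)=\sll\oplus P_4,&\R^3\oplus\R^{3*}=P_2\oplus P_2,\\[2pt]
\mathfrak g_2=(\sll\oplus\mathfrak{sl}(2))\oplus(P_3\otimes\R^2),\quad&\R^7=(P_1\otimes\R^2)\oplus P_2.
\end{array}
$$
Here $\gl(q)$ and the first summands are even, and the two copies of $P_2$ in the first line are the diagonal and the antidiagonal. The odd part is $V$. The even part acts on it as a subalgebra of $\fa$, because an equivariant map $P_{k-2}\otimes P_k\to P_2$ is unique up to a factor.

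Finally, for $\lambda=(6)$ and $(10)$ take $\mathfrak{so}(3,2)=\sll\oplus P_6$ and $\mathfrak g_2=\sll\oplus P_{10}$, as in \cite{CDT}. These simple algebras do not embed in $\gl(2)\ltimes V$, so the pairs are not trivial. Theorem~\ref{main} is proved.\hfill$\Box$

\section{Cartan Connection}
Let $\lambda=(k^m)$ be non-special. Then $\fa=\sll\oplus\gl(m)$ and $A$ is reductive. Let $A_0\subseteq A$ be the stabiliser of $E(0)$, with Lie algebra $\fa_0$.

We recall what we need from \cite[Sections 3 and 4]{K1}; all of it holds for arbitrary regular pairs. A point of $B=B(\XX,\VV)$ determines a projective vector field and a normal frame of $\VV$ along a leaf of $\XX$. The derivatives of this frame give an isomorphism $V\to T_xS$. In this way $B$ is a principal $A_0$-bundle over $M$ with an equivariant tautological form $\theta\colon TB\to V$. The fundamental vector fields and the canonical field ${\bf X}$ form an $A_0$-equivariant copy $\{\hat a\ |\ a\in\fa\}$ of $\fa$, which spans $\ker\theta$. The structural equations give
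\begin{equation}\label{dtheta}
-d\theta(\hat a,\cdot)=(a+a^XK)\theta.
\end{equation}
Here $a^X$ is the coefficient of $X$ in $a$, and the function $K\colon B\to\gl(V)$ has only components of non-negative degree.

\medskip
{\bf Proof of Theorem~\ref{cartan}.}
Choose vector fields $\hat v$ on $B$, linear in $v\in V$, with $\theta(\hat v)=v$. Put $\tau(v,w)=-d\theta(\hat v,\hat w)$. Any other choice has the form $\hat v+\widehat{\psi(v)}$, where $\psi\colon B\to V^*\otimes\fa$. By \eqref{dtheta} it changes $\tau(v,w)$ by
\begin{equation}\label{change}
\partial\psi(v,w)+\psi(v)^XKw-\psi(w)^XKv.
\end{equation}
Fix an $A$-invariant complement $\mathcal C$ to the image of $\partial$ in $\Lambda^2V^*\otimes V$. It is graded, since the grading element lies in $\fa$. The map $\partial$ is injective and preserves degree, while the terms with $K$ raise degree. Hence, at each point of $B$, formula \eqref{change} defines an isomorphism of $V^*\otimes\fa$ onto $(\Lambda^2V^*\otimes V)/\mathcal C$. So exactly one choice of the $\hat v$ gives $\tau\in\mathcal C$. By uniqueness, this choice is $A_0$-equivariant.

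So far we have used only $\XX$ and $\VV^0$. To encode $\VV$, define $\sigma\colon B\to\mathrm{Hom}(E(0),\fa/\fa_0)$ by the condition that $\hat v+\widehat{\sigma(v)}$ projects to $\VV$ for all $v\in E(0)$. This function is $A_0$-equivariant. The fields $\hat a$ identify a neighbourhood of $b$ in its fibre over $S$ with a neighbourhood of the identity in $A$. In this way $\sigma$ becomes the germ at $t=0$ of a section $\sum\sigma_i(t)e^i\otimes\partial_t$ along $E$.

Elements of $V^*\otimes\sll$ also define such sections, through the multiplication $P_k\otimes P_2\to P_{k+2}$. The $A$-submodule $P_{k+2}\otimes\R^{m*}\subseteq V^*\otimes\sll$ is mapped isomorphically onto the sections of degree at most $k+2$. So it contains exactly one element $\psi(b)$ with the same $(k+2)$-jet as the germ $\sigma$. (This is the usual splitting operator on the projective line.) By uniqueness, $\psi$ is $A_0$-equivariant.

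Define a form $\hat\omega\colon TB\to\fa\ltimes V$ by
$$
\hat\omega(\hat a)=a,\qquad\hat\omega\big(\hat v+\widehat{\psi(v)}\big)=v.
$$
It is an equivariant coframe which reproduces the fundamental vector fields. Thus it is a Cartan connection of type $(A\ltimes V,A_0)$. The construction is natural, so equivalences of pairs lift to isomorphisms of connections. Conversely, $\XX$ and $\VV$ are the projections of $\hat\omega^{-1}(\fa)$ and $\hat\omega^{-1}(\fa_0\oplus E(0))$. Hence an isomorphism of connections induces an equivalence of pairs.\hfill$\Box$

\end{document}
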